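\documentclass[twoside,11pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\bm}{{\bf m}}
\newcommand{\bn}{{\bf n}}
\newcommand{\gr}{{\rm gr}\,}
\newcommand{\wt}{{\rm wt}}
\newcommand{\hgt}{{\rm ht}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\proof}{\noindent{\it Proof.}\ }
\newcommand{\qed}{\hfill\rule{1.5mm}{1.5mm}\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{subtheorem}{Theorem}[subsection]
\newtheorem{subproposition}[subtheorem]{Proposition}
\newtheorem{subdefinition}[subtheorem]{Definition}
\newtheorem{sublemma}[subtheorem]{Lemma}
\newtheorem{subexample}[subtheorem]{Example}
\newtheorem{subremark}[subtheorem]{Remark}

\begin{document}

\title{\bf Quantum toric algebras, rings of coinvariants and the failure of the Hochster-Roberts theorem for AS-regular algebras.}
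\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graded direct summand of a polynomial ring is normal and Cohen-Macaulay. We show that both conclusions fail for noetherian AS-regular algebras. In fact, the algebra of {\em every} positive affine semigroup, normal or not, is a bimodule direct summand of such an algebra, and over $\mathbb C$ of a quantum affine space. It is also the cotensor product of two AS-regular algebras over a cosemisimple Hopf algebra, which is the sense in which quantum determinantal rings are rings of coinvariants. We then prove a positive theorem for quantum groups. For any reductive group, any field and any non-zero parameter, the coinvariants in braided tensor products of quantum nilradicals and quantum function algebras degenerate to {\em normal} quantum toric algebras. Hence they are maximal orders and, when connected graded, AS-Cohen-Macaulay.
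\end{abstract}

\noindent{\em 2020 Mathematics subject classification:} 16E65, 16S38, 16T20, 16W22, 17B37, 20M25.

\medskip
\noindent{\em Key words:} Hochster-Roberts theorem, AS-regular algebra, direct summand, coinvariants, affine semigroup, Cohen-Macaulay, maximal order.

\section*{Introduction.}

Let $\Bbbk$ be a field and $B$ a graded subalgebra of a polynomial ring $A$ over $\Bbbk$. If $B$ is a direct summand of the $B$-module $A$, then $B$ is normal and, by the theorem of Hochster and Roberts, Cohen-Macaulay (see [HR] and [BH; \S 6.5]). This is the reason why invariants of linearly reductive groups are Cohen-Macaulay: the group only serves to provide the splitting.

In noncommutative algebraic geometry, polynomial rings are replaced by noetherian AS-regular algebras, normal domains by maximal orders, and linearly reductive groups by cosemisimple Hopf algebras. A noetherian connected graded algebra is {\em AS-Cohen-Macaulay} if its left and right local cohomology are concentrated in one and the same degree [JZ]. Lenagan and Rigal proved in [LR] that quantum grassmannians and quantum determinantal rings have this property. They used straightening laws, and observed that no way was known of using the fact that these algebras are rings of coinvariants.

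Let us recall what this fact means. If $H$ is a Hopf algebra, $A$ a right $H$-comodule algebra and $D$ a left $H$-comodule algebra, then the antipode makes $A\otimes D$ an $H$-comodule. Its coinvariants form a subalgebra, the {\em cotensor product} $A\,\Box_H D$. Quantum determinantal rings are the cotensor products of ${\cal O}_q(M_{m,t}(\Bbbk))$ and ${\cal O}_q(M_{t,n}(\Bbbk))$ over ${\cal O}_q(GL_t(\Bbbk))$, see [GLR]. Quantum grassmannians arise for $H={\cal O}_q(SL_m(\Bbbk))$, with one of the two factors equal to $\Bbbk$, see [KLR].

One would therefore like to know whether direct summands of noetherian AS-regular algebras, or at least such rings of coinvariants with $H$ cosemisimple, are AS-Cohen-Macaulay. The available results point to a positive answer. It is positive for invariants of finite groups of invertible order [JZ] and of finite dimensional semisimple Hopf algebras [KKZ]. Recently, St-Pierre [SP] obtained it for a linearly reductive group acting on a very general member of a flat family containing a commutative polynomial ring.\\

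Our first result is that the answer is negative, and that counterexamples abound.

\begin{quote}\em
The algebra of any positive affine semigroup is a bimodule direct summand of a noetherian AS-regular algebra, and is the cotensor product of two such algebras over a cosemisimple Hopf algebra {\rm (Theorem \ref{main-neg})}.
\end{quote}

\noindent By comparison, such an algebra is a direct summand of a commutative polynomial ring exactly when the semigroup is normal [Ho]. Over $\mathbb C$ our regular algebra is a quantum affine space. The cusp is already a summand of the quantum plane at $q=-1$, and the Cohen-Macaulay property fails with four variables. It can also fail for a summand which is a maximal order.

The idea is the following. A normal semigroup is cut out by linear inequalities, and each inequality gives one variable of a polynomial ring. We show that an arbitrary semigroup is cut out by monotonicity conditions on finitely many {\em quasi-linear} functions. Each such function gives a finite set of variables permuted by a lattice, together with a $1$-cocycle. The graph of the cocycle is a non-normal subgroup of a group which grades a skew polynomial ring.\\

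Thus cosemisimplicity cannot explain the results of [LR]. Our second result explains them by a property specific to quantum groups. Start from quantum matrices, or more generally from quantised nilradicals of parabolic subalgebras, and from quantum function algebras of semisimple groups. Form tensor products, braided tensor products, restrictions to Levi subgroups, invariants and cotensor products, in any order.

\begin{quote}\em
For every field and every $q\neq 0$, the resulting algebra degenerates to the twisted algebra of a normal affine semigroup. It is a noetherian maximal order and, if connected graded, it is AS-Cohen-Macaulay {\rm (Theorem \ref{main-pos})}.
\end{quote}

\noindent The method of this second part has classical sources. We combine the filtration of Popov and Grosshans [G] with the dual canonical basis, as was done for commutative rings in characteristic zero by Caldero [C], Alexeev and Brion [AB], Manon [M] and Lawton and Manon [LM]. The use of good filtrations in place of linear reductivity goes back to Hashimoto [Ha]. Quantum toric degenerations are due to Rigal and Zadunaisky [RZ(1)], [RZ(2)], who applied them to flag and Schubert varieties.

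We stress what is not proved here. As in the determinantal case, the coaction on $A\otimes D$ in our counterexamples is not an algebra homomorphism. We do not settle the case $D=\Bbbk$ for an arbitrary noetherian AS-regular algebra $A$ and an arbitrary cosemisimple $H$.\\

Section 1 contains the facts on semigroups and degenerations that we need. The summands are constructed in Section 2. Section 3, which is independent of Section 2, deals with quantum groups. The main theorems are deduced in Section 4.

\section{Quantum toric algebras.}

An {\em affine semigroup} is a finitely generated submonoid $S$ of a lattice $\Z^r$. We may always assume that $\Z S=\Z^r$. Put $\overline S=\Z^r\cap{\mathbb R}_+S$. Then $S$ is {\em normal} if $S=\overline S$, and {\em positive} if $S\cap(-S)=0$. In the positive case we choose the basis of $\Z^r$ so that $S\subseteq\N^r$.

Let ${\bf p}=(p_{ij})$ be a multiplicatively antisymmetric matrix over $\Bbbk$. The associated {\em quantum affine space} has generators $t_1,\dots,t_r$ and relations $t_it_j=p_{ij}t_jt_i$. For $S$ positive, the {\em quantum toric algebra} $\Bbbk_{\bf p}[S]$ is its subalgebra spanned by the monomials $t^s$, $s\in S$. These are the twisted semigroup algebras of [RZ(1)]. When all $p_{ij}$ equal $1$ we get the semigroup algebra $\Bbbk[S]$.

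\subsection{Semigroups and quasi-linear functions.}

\begin{subdefinition} -- A function $f:\Z^r\to\Z$ is {\em quasi-linear} if there is a subgroup $L$ of finite index such that, for each $l\in L$, the difference $f(x+l)-f(x)$ does not depend on $x$. We call $L$ a {\em period} of $f$, and we put
\[
M(f)=\{n\in\Z^r \mid f(x+n)\ge f(x)\mbox{ for all }x\in\Z^r\}.
\]
\end{subdefinition}

A {\em face} of $S$ is a subset $S\cap\ker\ell$, where $\ell:\Z^r\to\Z$ is linear and non-negative on $S$. The next lemma is well known; see [Ka] for a finer statement.

\begin{sublemma}\label{holes} -- The set $\overline S\setminus S$ is a finite union of sets $h+F$, where $F$ is a face of $S$ and $(h+\Z F)\cap S=\emptyset$.
\end{sublemma}

\proof The $\Z^r$-graded $\Bbbk[S]$-module $\Bbbk[\overline S]/\Bbbk[S]$ is finitely generated. So it has a finite filtration whose factors are shifts of graded prime factor rings of $\Bbbk[S]$. These are the rings $\Bbbk[F]$, with $F$ a face [BH; \S 6.1]. This gives the decomposition. If $h+a-b\in S$ with $a,b\in F$, then $h+a\in S$, which is false. \qed

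\begin{subproposition}\label{separation} -- For any affine semigroup $S$ there are quasi-linear functions $f_1,\dots,f_k$ such that $S=M(f_1)\cap\dots\cap M(f_k)$.
\end{subproposition}

\proof If $f$ is linear, then $M(f)=\{n\mid f(n)\ge0\}$. Hence finitely many linear functions cut out $\overline S$. It is therefore enough to find, for each set $h+F$ as in Lemma \ref{holes}, a quasi-linear function $f$ such that $M(f)$ contains $S$ and is disjoint from $h+F$.

Write $F=S\cap\ker\ell$ with $\ell\ge0$ on $S$. Let $e$ be the sum of a finite set of generators of $S$. Since $h+\Z F$ misses $S$, we have $F\ne S$, and so $\ell(e)>0$. Since $\Z S=\Z^r$, for each $x\in\Z^r$ we have $x+je\in S$ when $j$ is large.

The generators outside $F$ have positive value under $\ell$. So the elements $s-h$, with $s\in S$ and $\ell(s)=\ell(h)$, have only finitely many images in $\Z^r/\Z F$. None of these images is zero. As $\Z^r/\Z F$ is a finitely generated abelian group, there is $a\ge1$ such that none of them lies in $a(\Z^r/\Z F)$. Put
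\[
L_0=\Z F+a\ker\ell,\qquad S'=S+L_0 .
\]
Then $L_0$ has finite index in $\ker\ell$, the form $\ell$ is non-negative on the monoid $S'$, and $h\notin S'$ by the choice of $a$. Define
\[
f(x)=\max\{j\in\Z\mid x-je\in S'\}.
\]
The set on the right is non-empty and is bounded above by $\ell(x)/\ell(e)$. We have $f(x+l+je)=f(x)+j$ for $l\in L_0$ and $j\in\Z$. Thus $f$ is quasi-linear, with period $L_0+\Z e$.

Since $S+S'\subseteq S'$, we have $S\subseteq M(f)$. Finally $f(0)=0$, while $f(h)<0$ because $h\notin S'$ and $e\in S'$. As $F\subseteq L_0$, we get $f(n)=f(h)<f(0)$ for all $n\in h+F$. Hence no such $n$ lies in $M(f)$. \qed

\subsection{Algebras with a toric basis.}

\begin{subdefinition} -- Let $S$ be a {\em normal} affine semigroup, and let $<$ be a translation invariant total order on $\Z S$ for which $s\ge0$ for all $s\in S$. A {\em toric basis} of an algebra $R$ is a basis $(b_s)_{s\in S}$ such that $b_0=1$ and
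\[
b_sb_t\in\Bbbk^*b_{s+t}+\sum_{u<s+t}\Bbbk b_u\qquad(s,t\in S).
\]
\end{subdefinition}

The following proposition is essentially contained in [RZ(1)] and [RZ(2)].

\begin{subproposition}\label{transfer} -- Let $R$ have a toric basis indexed by $S$.\\
(i) $R$ has an $\N$-filtration by finite dimensional subspaces, starting with $\Bbbk$, such that $\gr R\cong\Bbbk_{\bf p}[S]$ for some $\bf p$.\\
(ii) $R$ is a finitely generated noetherian domain and a maximal order.\\
(iii) If $\Bbbk[S]$ is Gorenstein, then $R$ is Auslander-Gorenstein and Cohen-Macaulay with respect to Gelfand-Kirillov dimension.\\
(iv) Suppose that $R$ is connected graded and that the $b_s$ are homogeneous. Then $R$ is AS-Cohen-Macaulay. It is AS-Gorenstein if and only if $\Bbbk[S]$ is Gorenstein.
\end{subproposition}

\proof (i) By Dickson's lemma, $S$ is well ordered. Keeping only the leading term of each product $b_sb_t$ defines a twisted semigroup algebra $R'\cong\Bbbk_{\bf p}[S]$. Let $s_1,\dots,s_m$ be non-zero generators of $S$. Since $R'$ is a factor of a quantum affine space, it is presented by generators $X_i$ of degree $s_i$ and finitely many homogeneous relations $\rho_j$, of degrees $u_j\in S$.

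For each $s\in S$, choose a word $w_s$ of degree $s$ in the $X_i$. Write $w(b)$ for the value of $w$ at $X_i=b_{s_i}$. The $w_s(b)$ form a basis of $R$, and $\rho_j(b)$ is a combination of elements $w_u(b)$ with $u<u_j$. The finitely many differences $u_j-u$ which occur, and the $s_i$, are positive for $<$. So they satisfy no non-trivial relation with coefficients in $\N$, and some linear form $\phi:\Z S\to\Z$ is positive on all of them.

Filter $R$ by giving $b_{s_i}$ the degree $\phi(s_i)$. The relations $\rho_j$ hold in $\gr R$, so $R'$ maps onto $\gr R$. This map is injective, because the $w_s(b)$ with $\phi(s)\le n$ are linearly independent elements of the $n$-th step of the filtration.

(ii) As $S$ is normal, $R'$ is a noetherian domain and a maximal order [RZ(1)]. These properties lift to $R$, by [MR; 1.6.6, 1.6.9, 5.1.6].

(iii) In this case $R'$ is AS-Gorenstein [RZ(1)], and it is generated by normal elements. Apply [Z; Theorem 0.2] to $R'$, and then [SZ; Lemma 4.4].

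(iv) By [Ho] and [RZ(1)], $R'$ is AS-Cohen-Macaulay and satisfies the condition $\chi$, and its local cohomology has the same graded dimensions as that of $\Bbbk[S]$. By the transfer theorem of [RZ(2); \S 2], $R$ is AS-Cohen-Macaulay, and it is AS-Gorenstein if $R'$ is.

For the converse, let $d$ be the rank of $S$. Since $H^i_\m(R')=0$ for $i\ne d$, the spectral sequence of [RZ(2); \S 2] shows that $H^d_\m(R)$ and $H^d_\m(R')$ have the same Hilbert function. So, if $R$ is AS-Gorenstein, the canonical module of $\Bbbk[S]$ has the Hilbert function of a shift of $\Bbbk[S]$. Being torsion-free, it is then free of rank one. \qed

\section{Direct summands of skew polynomial rings.}

Let $A$ be an algebra graded by a group $\Gamma$. For a subgroup $\Gamma'$, put $A_{\Gamma'}=\bigoplus_{\gamma\in\Gamma'}A_\gamma$. The set $\Gamma\setminus\Gamma'$ is stable under left and right multiplication by $\Gamma'$. Hence {\em $A_{\Gamma'}$ is a direct summand of $A$ as an $A_{\Gamma'}$-bimodule}, whether or not $\Gamma'$ is normal.

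A $\Gamma$-grading is the same as a comodule algebra structure, on either side, over the cosemisimple Hopf algebra $\Bbbk\Gamma$. If $D$ is a second $\Gamma$-graded algebra, then
\begin{equation}\label{cotensor}
A\,\Box_{\Bbbk\Gamma}D=\bigoplus_{\gamma\in\Gamma}A_\gamma\otimes D_\gamma .
\end{equation}

\subsection{The construction.}

Let $\Omega$ be a finite set on which $\Z^r$ acts, the action being written $\omega\mapsto\omega+n$. Let $e_1,\dots,e_r$ be the standard basis of $\Z^r$.

\begin{subdefinition} -- The algebra $A(\Omega,{\bf p})$ has generators $x_\omega$, for $\omega\in\Omega$, and $t_1,\dots,t_r$, with relations
\[
x_\omega x_{\omega'}=x_{\omega'}x_\omega,\qquad t_jx_\omega=x_{\omega-e_j}t_j,\qquad t_it_j=p_{ij}t_jt_i .
\]
\end{subdefinition}

\begin{subremark}\label{regular} -- \rm The algebra $A(\Omega,{\bf p})$ is obtained from a commutative polynomial ring by $r$ Ore extensions by graded automorphisms. So it is a noetherian AS-regular domain, generated in degree one. If $\Bbbk$ is algebraically closed of characteristic zero, the action of $\Z^r$ on the span of the $x_\omega$ is diagonalisable. In a basis of eigenvectors, $A(\Omega,{\bf p})$ is then a quantum affine space, whose parameters are the $p_{ij}$ and roots of unity.
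\end{subremark}

Let $\Z^r$ act on $\Z^\Omega$ by $(n\cdot u)(\omega)=u(\omega+n)$. Form the virtually abelian group
\[
\Gamma=\Z^\Omega\rtimes\Z^r,\qquad (u,n)(u',n')=(u+n\cdot u',\,n+n').
\]
The monomials $x^ut^n$, with $u\in\N^\Omega$ and $n\in\N^r$, form a basis of $A(\Omega,{\bf p})$, and
\begin{equation}\label{product}
x^ut^n\cdot x^{u'}t^{n'}=x^{u+n\cdot u'}\,t^nt^{n'} .
\end{equation}
So $A(\Omega,{\bf p})$ is $\Gamma$-graded, with $x^ut^n$ in degree $(u,n)$. The monoid $\N^\Omega\rtimes\N^r$ is a semigroup of $I$-type in the sense of [GV].

\begin{subproposition}\label{realise} -- For any quantum toric algebra $\Bbbk_{\bf p}[S]$, there are a finite $\Z^r$-set $\Omega$ and an injective homomorphism $\gamma:\Z^r\to\Gamma$ such that $A(\Omega,{\bf p})_{\gamma(n)}\neq0$ exactly when $n\in S$, and
\[
A(\Omega,{\bf p})_{\gamma(\Z^r)}\cong\Bbbk_{\bf p}[S].
\]
\end{subproposition}

\proof Take $f_1,\dots,f_k$ as in Proposition \ref{separation}, with periods $L_1,\dots,L_k$. Let $\Omega$ be the disjoint union of the sets $\Z^r/L_i$. For $n\in\Z^r$, define $c(n)\in\Z^\Omega$ by
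\[
c(n)(y+L_i)=f_i(y+n)-f_i(y).
\]
This does not depend on the representative $y$, since $L_i$ is a period of $f_i$. Adding and subtracting $f_i(y+n)$ gives
\[
c(n+n')=c(n)+n\cdot c(n').
\]
Hence $\gamma(n)=(c(n),n)$ defines an injective homomorphism. The component of degree $\gamma(n)$ is non-zero if and only if $n\in\N^r$ and $c(n)\in\N^\Omega$. The second condition says that $n$ lies in every $M(f_i)$, that is, $n\in S$; and this implies the first. By (\ref{product}), the linear bijection $t^s\mapsto x^{c(s)}t^s$ from $\Bbbk_{\bf p}[S]$ to $A(\Omega,{\bf p})_{\gamma(\Z^r)}$ is multiplicative. \qed

\subsection{Two small examples.}

\begin{subexample}\label{cusp} -- \rm Let $C=\Bbbk\langle a,b\rangle/(a^2-b^2)$, an AS-regular algebra of dimension two. If ${\rm char}\,\Bbbk\ne2$, it is the quantum plane at $q=-1$ on the generators $a+b$ and $a-b$. The element $u=a^2$ is central, and $C$ is free over $\Bbbk[u]$ on the alternating words in $a,b$. This is a grading by the infinite dihedral group $D_\infty$. The subgroup $\{1,aba\}$ gives the summand $\Bbbk[u]\oplus\Bbbk[u]aba$. Since $(aba)^2=u^3$, this is the cusp $\Bbbk[\tau^2,\tau^3]$.

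Now adjoin central variables, and grade $A=C[z_1,\dots,z_d]$ by $D_\infty\times\Z$, with $a$, $b$, $z_i$ in degrees $(a,1)$, $(b,1)$, $(1,-1)$. The subgroup $\{1,aba\}\times0$ gives the summand
\[
B=\bigoplus_{n\ne1}\tau^n\,\Bbbk[z_1,\dots,z_d]_n\ \cong\ \Bbbk+(z_1,\dots,z_d)^2 .
\]
This ring has finite non-zero codimension in $\Bbbk[z_1,\dots,z_d]$. So it has dimension $d$ and depth one.
\end{subexample}

In this example the depth is small because the ring is not normal. The next one shows that this is not the only obstruction.

\begin{subproposition}\label{maxorder} -- There is a noetherian AS-regular algebra of dimension five with a graded bimodule direct summand which is a maximal order and is not AS-Cohen-Macaulay.
\end{subproposition}

\proof Let $R=\Bbbk[x_1,x_2,y_1,y_2]$, let $\sigma$ exchange $x_i$ and $y_i$, and put $A=R[t;\sigma]$. Let $R_w$ be the span of the monomials whose degree in the $x_i$ minus degree in the $y_i$ equals $w$. Then $A$ is graded by $\Z\rtimes\Z$, where the second factor acts by sign, with $R_wt^n$ in degree $(w,n)$. The subgroup generated by $(2,1)$ gives the summand
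\[
B=(R_0\oplus R_2t)[t^2].
\]
We have $R_w=\bigoplus_mH^0({\mathbb P}^1\times{\mathbb P}^1,{\cal O}(m+w,m))$. So $R_0$ is a normal domain of dimension three, $R_2$ is a reflexive $R_0$-module of rank one, and
\[
H^2_\m(R_2)=\bigoplus_mH^1({\mathbb P}^1\times{\mathbb P}^1,{\cal O}(m+2,m))=\Bbbk .
\]
As $B$ is finite over $R_0[t^2]$ on both sides, its local cohomology may be computed over that ring [AZ; Theorem 8.3]. Thus $H^3_\m(B)$ and $H^4_\m(B)$ are both non-zero.

The normal domain $Z=(R_0)^\sigma$ is central in $B$, and $R_0$, $R_2$ are finite reflexive $Z$-modules. Hence $B=\bigcap B_{\mathfrak p}$, where $\mathfrak p$ runs over the height one primes of $Z$. It suffices to show that each $B_{\mathfrak p}$ is a maximal order. The ring $(R_0)_{\mathfrak p}$ is a semilocal Dedekind domain, so $(R_2)_{\mathfrak p}$ is free on an element $\xi$. The ideal $R_2R_{-2}$ has finite codimension in $R_0$, so $\xi\sigma(\xi)$ is a unit of $(R_0)_{\mathfrak p}$. Therefore $B_{\mathfrak p}=(R_0)_{\mathfrak p}[\xi t;\sigma]$, which is a maximal order by [MaR; V.2.5]. \qed

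\section{Algebras of toric type over a quantum group.}

In this section $q$ is any non-zero element of $\Bbbk$. Let $G$ be a split connected reductive group, with weight lattice $X$, simple roots $\alpha_i$ and symmetrising integers $d_i$. For $\lambda\in X$, put
\[
\lambda_i=\langle\alpha_i^\vee,\lambda\rangle,\qquad(\alpha_i,\lambda)=d_i\lambda_i,\qquad\hgt\,\lambda=\sum_{\alpha>0}\langle\alpha^\vee,\lambda\rangle .
\]
A {\em $G_q$-module} is an integrable $X$-graded module over Lusztig's divided power form of the quantised enveloping algebra, specialised at $q$, see [Lu(1); Chapter 31]. Such modules are locally finite, and are the comodules over the quantum function algebra ${\cal O}_q(G)$. A {\em $G_q$-algebra} is an algebra in this tensor category. A compatible $\Z$-grading will always be regarded as the action of an additional central torus.

We write $U^+$ for the algebra generated by the divided powers $E_i^{(n)}$, and $M^+$ for the subspace of $M$ killed by all $E_i^{(n)}$ with $n>0$. If $A$ is a $G_q$-algebra, then $A^+$ is an $X$-graded subalgebra.

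\subsection{Good modules.}

For $\lambda$ dominant, let $\Delta(\lambda)$ be the Weyl module. Its twist by the Chevalley involution $\varpi$ has lowest weight $-\lambda$ and, as a $U^+$-module, equals
\begin{equation}\label{presentation}
U^+\Big/\sum_{i}\sum_{n>\lambda_i}U^+E_i^{(n)} .
\end{equation}
The dual of this twist is denoted by $\nabla(\lambda)$, and its highest weight vector by $v_\lambda$. We have $\Hom(\Delta(\lambda),M)=M^+_\lambda$, and $M^+_\lambda=0$ if $\lambda$ is not dominant [Lu(1); Chapter 31]. Dually, homomorphisms $M\to\nabla(\lambda)$ correspond to linear forms on $M_\lambda$ which vanish on the images of the $F_i^{(n)}$, $n>0$. In particular, $\nabla(\lambda)^+=\Bbbk v_\lambda$, and $P=\bigoplus_\lambda\nabla(\lambda)$ has a unique $G_q$-algebra structure with $\nabla(\lambda)\nabla(\mu)\subseteq\nabla(\lambda+\mu)$ and $v_\lambda v_\mu=v_{\lambda+\mu}$.

An extension of $\Delta(\lambda)$ by $\nabla(\mu)$ splits by the first universal property if $\mu\not>\lambda$, and by the second if $\lambda\not>\mu$. Thus $\Ext^1(\Delta(\lambda),\nabla(\mu))=0$.

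Call a module {\em good} if it is the union of an increasing sequence of finite dimensional submodules, each of which has a filtration with factors of the form $\nabla(\lambda)$. By the above and local finiteness, {\em the functor $M\mapsto M^+$ is exact on short exact sequences whose first term is good.}

For any module $M$, let ${\cal F}_nM$ be the largest submodule all of whose weights have height at most $n$. Then ${\cal F}_{-1}M=0$. Let $\gr M$ be the associated graded module.

\begin{sublemma}\label{good} -- There is a natural injective homomorphism
\[
\iota:\gr M\longrightarrow\bigoplus_\lambda M^+_\lambda\otimes\nabla(\lambda),
\]
in which the $M^+_\lambda$ are multiplicity spaces. It has the following properties.\\
(i) If $M$ is good, then $\iota$ is bijective and each ${\cal F}_nM$ is good.\\
(ii) A finite dimensional module $M$ is good if $\dim M=\sum_\lambda\dim M^+_\lambda\cdot\dim\nabla(\lambda)$.\\
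(iii) If $M$ is a $G_q$-algebra, then $\iota$ is an algebra homomorphism into $M^+\otimes P$.
\end{sublemma}

\proof If $\hgt\,\lambda=n$, then $({\cal F}_nM)_\lambda=M^+_\lambda$ and $({\cal F}_{n-1}M)_\lambda=0$. By the universal property of $\nabla(\lambda)$, there is a unique homomorphism from ${\cal F}_nM/{\cal F}_{n-1}M$ to $\bigoplus_{\hgt\,\lambda=n}M^+_\lambda\otimes\nabla(\lambda)$ sending $m\in M^+_\lambda$ to $m\otimes v_\lambda$. Its kernel has no weight of height $n$, so it is zero by the maximality of ${\cal F}_{n-1}M$. This defines $\iota$, and (ii) follows at once.

If $M$ is finite dimensional and filtered by modules $\nabla(\lambda)$, then $\dim M_\lambda^+$ is the number of factors $\nabla(\lambda)$. So $\iota$ is bijective, and each ${\cal F}_nM$ is filtered by modules $\nabla(\lambda)$. Since ${\cal F}_nM'=M'\cap{\cal F}_nM$ for $M'\subseteq M$, we get (i) by passing to unions.

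In (iii), the two maps to be compared on the product of the components of degrees $m$ and $n$ are homomorphisms to a sum of modules $\nabla(\nu)$ with $\hgt\,\nu=m+n$. They agree on the weight spaces of height $m+n$, hence everywhere. \qed

\subsection{Bases for the modules $\nabla(\lambda)$.}

Fix a reduced expression of the longest element of the Weyl group, of length $N$. It gives Lusztig's parametrisation $\bn\mapsto b(\bn)$ of the canonical basis of $U^+$ by $\N^N$. The weight $|\bn|$ of $b(\bn)$ is linear in $\bn$. Let $(b^*(\bn))$ be the dual basis of the graded dual $(U^+)^*$, whose product is dual to Lusztig's twisted coproduct. We use three known facts. They hold over $\Z[v^{\pm1}]$, hence for all $\Bbbk$ and $q$.

\begin{itemize}
\item[(a)] There are functions $\varepsilon_i,\varepsilon_i^*:\N^N\to\N$ such that $\sum_{n>a}E_i^{(n)}U^+$ is spanned by the $b(\bn)$ with $\varepsilon_i(\bn)>a$, and $\sum_{n>a}U^+E_i^{(n)}$ by those with $\varepsilon_i^*(\bn)>a$. See [Lu(1); 14.3.2].
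\item[(b)] Each of these functions is the maximum of finitely many rational linear forms. See [BZ; Proposition 3.3 and \S 3.3].
\item[(c)] The product $b^*(\bm)b^*(\bn)$ is a power of $v$ times $b^*(\bm+\bn)$, plus a combination of elements $b^*({\bf l})$ with ${\bf l}$ lexicographically smaller than $\bm+\bn$. This is the Levendorskii-Soibelman formula, combined with the unitriangularity of the dual canonical basis with respect to the dual PBW basis. See [Ki; \S 4].
\end{itemize}

\begin{subproposition}\label{basis} -- The module $\nabla(\lambda)$ has a basis of vectors $b^\lambda_\bn$ of weight $\lambda-|\bn|$, indexed by those $\bn\in\N^N$ with $\varepsilon_i(\bn)\le\lambda_i$ for all $i$, such that:\\
(i) $b^\lambda_\bm b^\mu_\bn\in\Bbbk^*b^{\lambda+\mu}_{\bm+\bn}+\sum_{{\bf l}<\bm+\bn}\Bbbk b^{\lambda+\mu}_{\bf l}$ in $P$;\\
(ii) the vectors killed by all $E_i^{(n)}$ with $n>a$ form the span of the $b^\lambda_\bn$ with $\varepsilon^*_i(\bn)\le a$.
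\end{subproposition}

\proof For $m\in\nabla(\lambda)$ of weight $\lambda-\beta$, define $j(m)\in(U^+_\beta)^*$ by $xm=j(m)(x)\,v_\lambda$. The antipode reverses products. So, by (\ref{presentation}), $j$ identifies $\nabla(\lambda)$ with the annihilator of $\sum_i\sum_{n>\lambda_i}E_i^{(n)}U^+$. By (a), we may put $b^\lambda_\bn=j^{-1}(b^*(\bn))$. If $m'\in\nabla(\mu)$ has weight $\mu-\beta'$, the formula for the coproduct [Lu(1); 3.1.5] gives
\begin{equation}\label{jmult}
j(mm')=q^{(\beta',\lambda-\beta)}j(m)j(m').
\end{equation}
Thus (i) follows from (c). Finally, $E_i^{(n)}m=0$ if and only if $j(m)$ vanishes on $U^+E_i^{(n)}$, so (ii) follows from (a). \qed

\subsection{Operations preserving toric type.}

\begin{subdefinition} -- A $G_q$-algebra $A$ is of {\em toric type} if it is a good module and $A^+$ has a toric basis consisting of weight vectors.
\end{subdefinition}

We consider five operations. Here $K$ is a second reductive group. When two copies of $G$ act, the subscripts $1$ and $2$ distinguish them.\\

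\noindent(1) {\em Tensor product.} A $G_q$-algebra $A$ and a $K_q$-algebra $A'$ give the $(G\times K)_q$-algebra $A\otimes A'$.\\

\noindent(2) {\em Restriction.} We may restrict to a standard Levi subgroup. We may also restrict along a morphism of root data which is an isomorphism on Dynkin diagrams and preserves the $d_i$, such as $SL_n\subseteq GL_n$ or a diagram automorphism.\\

\noindent(3) {\em Invariants.} A $(G\times K)_q$-algebra $A$ gives the $K_q$-algebra $A^{G_q}$ of ${\cal O}_q(G)$-coinvariants.\\

\noindent(4) {\em Fusion.} Extend $(\ ,\ )$ to a rational symmetric form on $X$. For this operation we assume that $\Bbbk$ contains the root of $q$ needed to define $q^{(\lambda,\mu)}$; none is needed for $GL_n$. The braiding of $G_q$-modules [Lu(1); Chapter 32] involves an element $\sum\Theta^-\otimes\Theta^+$, equal to $1\otimes1$ plus terms in which $\Theta^-$ strictly lowers weights. It makes restriction to the diagonal a monoidal functor. So a $(G\times G\times K)_q$-algebra becomes a $(G\times K)_q$-algebra for the diagonal action and the product
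\[
a*b=q^{-(\wt_1b,\,\wt_2a)}\sum(\Theta^+_2a)(\Theta^-_1b).
\]
Applied to $A\otimes A'$, this is the braided tensor product.\\

\noindent(5) {\em Contraction.} For a $(G\times G\times K)_q$-module $M$, twist the second action by $\varpi$, and let $M^\Box$ be the space of invariants of the resulting diagonal action. Equivalently, $M^\Box=\{m\mid x_1m=\tau(x)_2m\mbox{ for all }x\}$, where $\tau$ is the inverse antipode followed by $\varpi$. Since $\tau$ is a coalgebra automorphism, $A^\Box$ is a $K_q$-subalgebra of any $(G\times G\times K)_q$-algebra $A$. The anti-automorphism $\tau$ turns a left ${\cal O}_q(G)$-comodule algebra $D$ into a $G_q$-algebra, and then $(A\otimes D)^\Box$ is the cotensor product $A\,\Box_{{\cal O}_q(G)}D$.

\begin{subtheorem}\label{closure} -- The operations (1) to (5) preserve toric type. The semigroup of the new algebra and its weight map depend only on those of the given algebras, and not on $\Bbbk$ or $q$.
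\end{subtheorem}

\proof For (1), take the product of the two semigroups, ordered lexicographically. The second kind of restriction does not change $A^+$. Four cases remain. In each of them, let $\Phi(M)$ be the space of highest weight vectors in the module obtained from $M$ by the operation. The functor $\Phi$ comes with natural maps $\Phi(M)\otimes\Phi(M')\to\Phi(M\otimes M')$, which define the product of $\Phi(A)$. We first describe $\Phi(P)$, where $P$ is formed for the group acting before the operation.

\medskip
{\em Step 1. There is a rational polyhedral cone $\cal C$, independent of $\Bbbk$ and $q$, such that $\Phi(\nabla(\lambda))$ has a basis of weight vectors $\varphi^\lambda_\bn$ indexed by the $\bn\in\N^N$ with $(\lambda,\bn)\in\cal C$. Their weights are independent of $\Bbbk$ and $q$, and they multiply as in Proposition \ref{basis}(i).}

The factor $K$ only contributes a highest weight vector, so we omit it. In the first and third cases below, the conditions obtained define a cone because of (b).

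For the Levi subgroup attached to a set $J$ of simple roots, take the $b^\lambda_\bn$ with $\varepsilon_i^*(\bn)\le0$ for $i\in J$.

For invariants, $\Phi(\nabla(\lambda))$ is $\Bbbk$ if $\lambda=0$, and is zero otherwise.

For fusion, let $\pi:\nabla(\lambda)\otimes\nabla(\mu)\to\nabla(\mu)$ take the coefficient of $v_\lambda$. Highest weight vectors of the tensor product correspond to $U^+$-linear maps $\nabla(\lambda)^*\to\nabla(\mu)$. So, by (\ref{presentation}), $\pi$ maps $(\nabla(\lambda)\otimes\nabla(\mu))^+$ bijectively onto
\[
\{m\in\nabla(\mu)\mid E_i^{(n)}m=0\mbox{ for all }i\mbox{ and all }n>\lambda_i\}.
\]
This space has as basis the $b^\mu_\bn$ with $\varepsilon_i(\bn)\le\mu_i$ and $\varepsilon_i^*(\bn)\le\lambda_i$ for all $i$. Let $z\in\nabla(\lambda)\otimes\nabla(\mu)$ and $z'\in\nabla(\lambda')\otimes\nabla(\mu')$ be weight vectors. Only the term $1\otimes1$ of the braiding contributes to the coefficient of $v_{\lambda+\lambda'}$ in $z*z'$. Hence $\pi(z*z')$ is a non-zero scalar times $\pi(z)\pi(z')$, and the preimages of the $b^\mu_\bn$ have the required properties.

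For contraction, $(\nabla(\lambda)\otimes\nabla(\mu))^\Box=\Hom(\Delta(\mu),\nabla(\lambda))$. This is zero unless $\lambda=\mu$. In that case it is spanned by a vector $z_\lambda$ in which $v_\lambda\otimes v_\lambda$ has coefficient one. Thus $z_\lambda z_{\lambda'}=z_{\lambda+\lambda'}$.

\medskip
{\em Step 2. The operations preserve good modules, and $\Phi$ is exact on short exact sequences of good modules.}

Consider the restriction of $\nabla(\lambda)$ to a Levi subgroup, or of $\nabla(\lambda)\otimes\nabla(\mu)$ to the diagonal. By Step 1, both sides of the equality in Lemma \ref{good}(ii) are independent of $\Bbbk$ and $q$. They agree over ${\mathbb Q}(v)$, by complete reducibility. So these restrictions are good, which proves the claim for Levi subgroups and for fusion.

The functor of $G_q$-invariants is $M\mapsto M^+_0$, formed with respect to $G$. So it is exact on good modules. It sends $\nabla(\lambda)\otimes\nabla(\kappa)$, with $\kappa$ a weight of $K$, to $\nabla(\kappa)$ or to $0$. This proves the claim for invariants. It follows for contraction, since the twist of $\nabla(\mu)$ by $\varpi$ is $\nabla(-w_0\mu)$.

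\medskip
{\em Step 3.} Let $A$ be of toric type, and let $(b_s)_{s\in S}$ be a toric basis of $A^+$ by weight vectors. The weight $\wt\,s$ of $b_s$ is additive in $s$. The subspaces $\Phi({\cal F}_nA)$ filter the algebra $\Phi(A)$. By Step 2 and Lemma \ref{good}, the associated graded algebra is
\[
\Phi(\gr A)=\bigoplus_\lambda A^+_\lambda\otimes\Phi(\nabla(\lambda)),
\]
with componentwise product. It has a basis of elements $b_s\otimes\varphi^{\wt\,s}_\bn$, indexed by
\[
S'=\{(s,\bn)\in S\times\N^N\mid(\wt\,s,\bn)\in{\cal C}\}.
\]
This is the set of lattice points of a rational polyhedral cone, hence a normal affine semigroup. Order it by comparing the triples $(\hgt\,\wt\,s,\ s,\ \bn)$ lexicographically; all its elements are then non-negative. Lift each basis element to a weight vector in the corresponding step of the filtration of $\Phi(A)$, lifting $1$ to $1$.

In the product of the lifts indexed by $(s,\bm)$ and $(t,\bn)$, the index $(s+t,\bm+\bn)$ occurs with non-zero coefficient. Any other index $(u,{\bf l})$ which occurs has smaller height, or has the same height and $u<s+t$, or has $u=s+t$ and ${\bf l}<\bm+\bn$. So the lifts form a toric basis. \qed

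\subsection{Examples of algebras of toric type.}

\begin{subexample}\label{spherical} -- \rm Let $A$ be a good $G_q$-algebra such that $A^+$ is a domain with weight spaces of dimension at most one. If its weights form a positive normal affine semigroup, then $A$ is clearly of toric type.

This applies to ${\cal O}_q(G)$, for $G$ semisimple, viewed as a $(G\times G)_q$-algebra by means of $\tau$. Indeed, it has a filtration with factors $\nabla(\lambda)\otimes\nabla(\lambda)$, one for each dominant $\lambda$ (see [Lu(1); Chapter 29] and [Lu(2)]). Its highest weight vectors are the highest matrix coefficients. The counit takes the value $1$ on them, so their products are non-zero.
\end{subexample}

\begin{subexample}\label{nilradical} -- \rm Let $L$ be the Levi subgroup attached to $J$. Let $N_J\subseteq(U^+)^*$ be the span of the $b^*(\bn)$ with $\varepsilon_i(\bn)=0$ for $i\in J$. It is the increasing union of subspaces $j(\nabla(\lambda))$, where $\lambda_i=0$ for $i\in J$. Shift the weights of each such $\nabla(\lambda)$ by $-\lambda$, which does not affect the action of the $E_i^{(n)}$ and $F_i^{(n)}$ with $i\in J$. By (\ref{jmult}), the inclusions are the $L_q$-linear maps $m\mapsto mv_\mu$. So $N_J$ is an $L_q$-module, and it is good by Step 2 above.

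In (\ref{jmult}), multiplication of $m'$ by $q^{(\beta',\lambda)}$ is $L_q$-linear. Hence $N_J$ is an $L_q$-algebra for the rescaled product $q^{-(\beta,\beta')}ff'$. The $b^*(\bn)$ with $\varepsilon_i(\bn)=\varepsilon^*_i(\bn)=0$ for $i\in J$ form a toric basis of $N_J^+$. Thus $N_J$ is of toric type.

The algebra $N_J$ is the usual quantised coordinate ring of the nilradical of the parabolic subalgebra attached to $J$. For $GL_m\times GL_n\subseteq GL_{m+n}$ it is, up to the standard choices of convention, ${\cal O}_q(M_{m,n}(\Bbbk))$. The other abelian nilradicals give quantum symmetric and skew-symmetric matrices, quantum euclidean spaces, and the modules of dimensions $16$ and $27$ in types $D_5$ and $E_6$.
\end{subexample}

\begin{subdefinition} -- An algebra is {\em standard} if it is obtained from algebras $N_J$ and algebras ${\cal O}_q(G)$, with $G$ semisimple, by finitely many of the operations (1) to (5). Its {\em classical form} is the commutative algebra given by the same construction with $\Bbbk=\mathbb C$ and with $q$ and its roots equal to $1$.
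\end{subdefinition}

\section{Rings of coinvariants and the AS-Cohen-Macaulay property.}

We can now state and prove the two main results.

\begin{theorem}\label{main-neg} -- Let $\Bbbk$ be any field, $S$ any positive affine semigroup, and $B=\Bbbk_{\bf p}[S]$ any quantum toric algebra on $S$. There is a noetherian AS-regular domain $A$, generated in degree one, with the following properties.\\
(i) $B$ is isomorphic to a graded subalgebra of $A$ which is a direct summand of $A$ as a bimodule.\\
(ii) There are a cosemisimple Hopf algebra $H$, a commutative polynomial ring $D$, and degree preserving $H$-comodule algebra structures on $A$ and $D$, such that $B\cong A\,\Box_HD$.\\
(iii) If $\Bbbk$ is algebraically closed of characteristic zero, then $A$ is a quantum affine space. If moreover $B=\Bbbk[S]$, its parameters are roots of unity.
\end{theorem}

\proof Take $A=A(\Omega,{\bf p})$ and $\gamma$ as in Proposition \ref{realise}. Then $B\cong A_{\gamma(\Z^r)}$. This subalgebra is spanned by monomials and is a bimodule summand, which gives (i). Remark \ref{regular} gives the regularity of $A$, and (iii).

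For (ii), let $H=\Bbbk\Gamma$ and $D=\Bbbk[z_1,\dots,z_r]$. The elements $\gamma(e_j)$ commute, so we may grade $D$ by $\Gamma$, with $z_j$ in degree $\gamma(e_j)$. By (\ref{cotensor}),
\[
A\,\Box_HD=\bigoplus_{n\in\N^r}A_{\gamma(n)}\otimes z^n=\bigoplus_{s\in S}\Bbbk\,x^{c(s)}t^s\otimes z^s\cong B .
\]
\qed

\begin{corollary} -- Over every field, the Hochster-Roberts theorem on direct summands fails for noetherian AS-regular algebras. It fails in dimension four, and it fails for a summand which is a maximal order. For all integers $1\le e\le d$, there is a commutative summand of dimension $d$ and depth $e$ which is a cotensor product as in Theorem \ref{main-neg}(ii).
\end{corollary}

\proof Use Example \ref{cusp} with $d=2$, and Proposition \ref{maxorder}. For the last statement, apply Theorem \ref{main-neg} to the polynomial ring in $e-1$ variables over $\Bbbk+(z_1,\dots,z_{d-e+1})^2$. \qed

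\begin{theorem}\label{main-pos} -- Let $\Bbbk$ be any field and $q\in\Bbbk^*$. Let $R$ be an algebra of toric type, for example a standard algebra. Then $R$ has a filtration whose associated graded algebra is a quantum toric algebra on a normal semigroup. In particular, $R$ is a finitely generated noetherian domain and a maximal order, and it is AS-Cohen-Macaulay if it is connected graded.

Suppose that $R$ is standard, with classical form $R_1$.\\
(i) If $R$ is connected graded, then it has the same Hilbert series as $R_1$, and it is AS-Gorenstein if and only if $R_1$ is Gorenstein.\\
(ii) If $R_1$ is factorial, then $R$ is Auslander-Gorenstein and Cohen-Macaulay with respect to Gelfand-Kirillov dimension.
\end{theorem}

\proof Standard algebras are of toric type, by Examples \ref{spherical} and \ref{nilradical} and Theorem \ref{closure}. Restrict $R$ to the maximal torus, for which $R^+=R$. By Theorem \ref{closure}, $R$ has a toric basis of weight vectors, indexed by some $S$. The first assertions now follow from Proposition \ref{transfer}.

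If $R$ is standard, then $R_1$ has a toric basis with the same semigroup and the same weights. Since $S$ is normal, whether $\Bbbk[S]$ is Gorenstein does not depend on $\Bbbk$, see [BH; Theorem 6.3.5]. So (i) follows from Proposition \ref{transfer}(iv), applied to $R$ and to $R_1$.

For (ii), let $\widetilde R\subseteq R_1[z]$ be the Rees algebra of the filtration of Proposition \ref{transfer}(i). It is connected graded, $\widetilde R/(z)\cong{\mathbb C}[S]$ is a Cohen-Macaulay domain, and $\widetilde R[z^{-1}]=R_1[z^{\pm1}]$ is factorial. So $\widetilde R$ is Cohen-Macaulay and, by Nagata's criterion, factorial. It is therefore Gorenstein [BH; Corollary 3.3.19], and so is ${\mathbb C}[S]$. Now apply Proposition \ref{transfer}(iii). \qed

\begin{corollary} -- Let $A$ be a $G_q$-algebra obtained from algebras $N_J$ by tensor products, restrictions and fusions, so that its classical form is a polynomial ring. Then $A^{G_q}$ is a noetherian AS-Cohen-Macaulay maximal order. It is AS-Gorenstein if $G$ is semisimple. The cotensor product of two such algebras over ${\cal O}_q(G)$ has the same properties.
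\end{corollary}

\proof These algebras are standard and connected graded. Their classical forms are rings of $G$-invariants of polynomial rings over $\mathbb C$. Such rings are factorial when $G$ is connected and has no non-trivial character. Being Cohen-Macaulay, they are then Gorenstein, and Theorem \ref{main-pos}(i) applies. \qed

\begin{remark} -- \rm
1. By [KLR] and [GLR], the corollary gives the AS-Cohen-Macaulay property of quantum grassmannians and quantum determinantal rings from their description as coinvariants. It applies equally to quantised invariants and semi-invariants of any quiver, and to invariants of any number of vectors for the orthogonal groups, or of copies of the $27$-dimensional module for $E_6$.

2. Let $G$ be semisimple and simply connected. Fuse the $2n$ actions on ${\cal O}_q(G)^{\otimes n}$, after twisting one action on each factor by the diagram automorphism $-w_0$, and take invariants. The result is a quantum character variety, whose classical form ${\mathbb C}[G^n]^G$ is factorial. So it is an Auslander-Gorenstein maximal order for every $q$. For earlier work on such algebras, see [BFR], where the noetherian property is proved for generic $q$, and [P], which treats the maximal order property for Kauffman bracket skein algebras.

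3. Some hypothesis on $A$ is necessary if all fields and all $q$ are allowed. For $q=1$ in positive characteristic, every reductive group which is not linearly reductive has a representation whose ring of invariants is not Cohen-Macaulay [Ke].
\end{remark}

\section*{References.}
\begin{description}\setlength{\itemsep}{0pt}
\item[{[AB]}] V. Alexeev and M. Brion. {\em Toric degenerations of spherical varieties}. Selecta Math. {\bf 10} (2004), 453--478.
\item[{[AZ]}] M. Artin and J.J. Zhang. {\em Noncommutative projective schemes}. Adv. Math. {\bf 109} (1994), 228--287.
\item[{[BFR]}] S. Baseilhac, M. Faitg and P. Roche. {\em Noetherian and affine properties of quantum moduli and $\mathfrak g$-skein algebras}. arXiv:2302.00396.
\item[{[BZ]}] A. Berenstein and A. Zelevinsky. {\em Tensor product multiplicities, canonical bases and totally positive varieties}. Invent. Math. {\bf 143} (2001), 77--128.
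\item[{[BH]}] W. Bruns and J. Herzog. Cohen-Macaulay rings. Revised edition, Cambridge University Press, 1998.
\item[{[C]}] P. Caldero. {\em Toric degenerations of Schubert varieties}. Transform. Groups {\bf 7} (2002), 51--60.
\item[{[GV]}] T. Gateva-Ivanova and M. Van den Bergh. {\em Semigroups of $I$-type}. J. Algebra {\bf 206} (1998), 97--112.
\item[{[GLR]}] K.R. Goodearl, T.H. Lenagan and L. Rigal. {\em The first fundamental theorem of coinvariant theory for the quantum general linear group}. Publ. RIMS {\bf 36} (2000), 269--296.
\item[{[G]}] F.D. Grosshans. {\em Contractions of the actions of reductive algebraic groups in arbitrary characteristic}. Invent. Math. {\bf 107} (1992), 127--133.
\item[{[Ha]}] M. Hashimoto. {\em Good filtrations of symmetric algebras and strong $F$-regularity of invariant subrings}. Math. Z. {\bf 236} (2001), 605--623.
\item[{[Ho]}] M. Hochster. {\em Rings of invariants of tori, Cohen-Macaulay rings generated by monomials, and polytopes}. Ann. of Math. {\bf 96} (1972), 318--337.
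\item[{[HR]}] M. Hochster and J.L. Roberts. {\em Rings of invariants of reductive groups acting on regular rings are Cohen-Macaulay}. Adv. Math. {\bf 13} (1974), 115--175.
\item[{[JZ]}] P. J\o rgensen and J.J. Zhang. {\em Gourmet's guide to Gorensteinness}. Adv. Math. {\bf 151} (2000), 313--345.
\item[{[Ka]}] L. Katth\"an. {\em Non-normal affine monoid algebras}. Manuscripta Math. {\bf 146} (2015), 223--233.
\item[{[KLR]}] A.C. Kelly, T.H. Lenagan and L. Rigal. {\em Ring theoretic properties of quantum grassmannians}. J. Algebra Appl. {\bf 3} (2004), 9--30.
\item[{[Ke]}] G. Kemper. {\em A characterization of linearly reductive groups by their invariants}. Transform. Groups {\bf 5} (2000), 85--92.
\item[{[Ki]}] Y. Kimura. {\em Quantum unipotent subgroup and dual canonical basis}. Kyoto J. Math. {\bf 52} (2012), 277--331.
\item[{[KKZ]}] E. Kirkman, J. Kuzmanovich and J.J. Zhang. {\em Gorenstein subrings of invariants under Hopf algebra actions}. J. Algebra {\bf 322} (2009), 3640--3669.
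\item[{[LM]}] S. Lawton and C. Manon. {\em Character varieties of free groups are Gorenstein but not always factorial}. arXiv:1504.01210.
\item[{[LR]}] T.H. Lenagan and L. Rigal. {\em Quantum graded algebras with a straightening law and the AS-Cohen-Macaulay property for quantum determinantal rings and quantum grassmannians}. J. Algebra {\bf 301} (2006), 670--702.
\item[{[Lu(1)]}] G. Lusztig. Introduction to quantum groups. Birkh\"auser, 1993.
\item[{[Lu(2)]}] G. Lusztig. {\em Study of a $\mathbf Z$-form of the coordinate ring of a reductive group}. J. Amer. Math. Soc. {\bf 22} (2009), 739--769.
\item[{[M]}] C. Manon. {\em Toric degenerations and tropical geometry of branching algebras}, arXiv:1103.2484; and {\em Newton-Okounkov polyhedra for character varieties and configuration spaces}, arXiv:1403.3990.
\item[{[MaR]}] G. Maury and J. Raynaud. Ordres maximaux au sens de K. Asano. Lecture Notes in Mathematics, 808. Springer, 1980.
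\item[{[MR]}] J.C. McConnell and J.C. Robson. Noncommutative Noetherian rings. Wiley, 1987.
\item[{[P]}] J. Paprocki. {\em Quantum torus methods for Kauffman bracket skein modules}. arXiv:1910.01676.
\item[{[RZ(1)]}] L. Rigal and P. Zadunaisky. {\em Twisted semigroup algebras}. Algebr. Represent. Theory {\bf 18} (2015), 1155--1186.
\item[{[RZ(2)]}] L. Rigal and P. Zadunaisky. {\em Quantum toric degeneration of quantum flag and Schubert varieties}. arXiv:1902.07675.
\item[{[SZ]}] J.T. Stafford and J.J. Zhang. {\em Homological properties of (graded) Noetherian PI rings}. J. Algebra {\bf 168} (1994), 988--1026.
\item[{[SP]}] C. St-Pierre. {\em A noncommutative Hochster-Roberts theorem}. arXiv:2612.13948.
\item[{[Z]}] J.J. Zhang. {\em Connected graded Gorenstein algebras with enough normal elements}. J. Algebra {\bf 189} (1997), 390--405.
\end{description}

\end{document}
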